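# Proof of a morphology transition induced by antimitotic drugs in a lattice model of carcinoma *in situ*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Martins and Vilela found in simulations that a compact tumor ramifies when an antimitotic drug is almost strong enough to stop it. We prove this transition for their stochastic model, started from one cell, in the limit of a large tissue, near-critical doses and negligible cell death. With probability tending to one, the tumor grows as a convex body up to an explicit critical mass. Its radius then increases by a power of the tissue size, while its mass changes only by a bounded factor. We obtain the critical dose with its prefactor and an exact asymptotic mass–radius law. For the strongest treatments that still allow growth, the gyration exponent changes from $\nu=1/2$ to $\nu=1$. The transition disappears if cancer cells absorb the drug faster than the nutrient.

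## I. INTRODUCTION

A carcinoma *in situ* has no vessels of its own, so nutrients and drugs reach it by diffusion. Its cells deplete both, and their division rate therefore depends on the shape of the whole tumor. A therapy can thus change the form of a tumor as well as its size. This matters because a ramified tumor reaches much farther than a compact one of the same mass.

Ferreira, Martins and Vilela added chemotherapy to their nutrient-limited lattice model [1] and simulated it [2]. Under antimitotic drugs, compact patterns became fractal as the dose approached the value that arrests growth. A mean-field argument gave the exponential dependence of that value on the dose period. Later hybrid models of therapy, such as Ref. [3], have also been studied numerically. For continuum tumors, boundary instabilities have been analyzed mainly by perturbing flat or round fronts [4–6]. Such analyses describe the onset of fingering but not the scaling of the developed pattern.

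The closest mechanism we know of is the charged Eden model of Ivanenko, Lebovka and Vygornitskii [7]. There, simulations and an electrostatic estimate indicate that a compact nucleus ramifies beyond a critical radius. Rigorous results on growth driven by a self-generated field are scarce. Kesten's theorem bounds the arms of diffusion-limited aggregates from above [8], and collapse to a one-dimensional cluster has been proved for a conformal-mapping model [9]. To our knowledge, the transition of Ref. [2] has not been proved in any regime.

Here we prove it near the arrest threshold. An upper bound on the mass of the treated tumor is easy to obtain. The difficulty is to show that the tumor does not simply freeze in a compact state when it reaches that mass.

Section II gives the model and the results. Section III reduces the two diffusing fields to one potential. Sections IV and V treat the compact and the ramified stages, and Section VI discusses the scope of the results.

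## II. THE NUTRIENT-LIMITED MODEL

### A. The model

#### 1. The tissue

The tissue is a square lattice of side $L$. One edge is a capillary, the opposite edge carries no flux, and the other direction is periodic. One cancer cell is placed at the origin, whose distance from the capillary is a fixed fraction of $L$, strictly between 0 and 1.

The number $\sigma(x)$ of cancer cells at a site is its *height*. A site with $\sigma=0$ holds a normal cell and is called *empty*. We write $A$ for the set of occupied sites, $n=|A|$, $N_C=\sum_x\sigma(x)$ and $R=\max_{x\in A}|x|$. The gyration radius of $A$ is $R_g$.

#### 2. The nutrient and the drug

The nutrient $N$ and the drug profile $u$ solve the stationary lattice equations

$$\nabla^2N=\alpha^2(\mathbf 1_{\sigma=0}+\lambda_N\sigma)N,\qquad \nabla^2u=\alpha^2(1+\lambda_Q\sigma)u,\tag{1}$$

with $N=u=1$ on the capillary, $\lambda_N\ge1$ and $\lambda_Q\ge0$. As in the antimitotic simulations of Ref. [2], $\alpha L$ is fixed and both substances have the same decay length in normal tissue.

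Treatment starts when $N_C=N_0$, and a dose is given every $\tau$ time steps. In step $j=0,\dots,\tau-1$ after a dose, the drug concentration is $Q=e^{-j/T_\times}u$. Before treatment, $Q=0$.

#### 3. Cell dynamics

Each cell divides at rate

$$P_{div}=1-\exp\left[-\Big(\frac{N}{\sigma\theta_{div}}\Big)^2+\Big(\frac{Q}{\sigma\theta^{(Q)}_{div}}\Big)^2\right],\tag{2}$$

or at rate zero if this expression is negative. If the site has empty neighbors, the daughter *invades* one of them, chosen uniformly. Otherwise it piles up at the same site.

We depart from the simulations of Ref. [2] in two ways. The fields are recomputed after every division rather than after every sweep, and cells do not die. A small death rate is admitted at the end of Section V. Without deaths, $A$ is connected and increasing, and every occupied site with an empty neighbor has height 1.

### B. Main results

Put $\lambda=\lambda_N-\lambda_Q$ and

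$$\rho=\frac{\theta_{div}}{\theta^{(Q)}_{div}}\,e^{-(\tau-1)/T_\times}.$$

This is the relative strength of the drug just before a new dose. We let $L\to\infty$ and choose $\theta^{(Q)}_{div}$ so that

$$1-\rho=L^{\beta-2+o(1)},\qquad 0<\beta<2.$$

The parameters $\lambda_N,\lambda_Q,\theta_{div},\tau,T_\times$ stay fixed. A smaller $\beta$ means a stronger treatment. Define

$$\Lambda=\ln L,\qquad E=\frac{2\pi(1-\rho)}{\alpha^2|\lambda|},\qquad N_*=\frac{E}{(1-2\beta/5)\Lambda},\qquad r_*=N_*^{2/5}.\tag{3}$$

Both $E$ and $N_*$ equal $L^{\beta+o(1)}$.

We call the tumor *compact of size $r$* if $A$ contains all sites of $(1-o(1))r\mathcal B$ and lies in $(1+o(1))r\mathcal B$. Here $\mathcal B$ is a fixed convex body, constructed in Lemma 3. A compact tumor has $R_g\asymp n^{1/2}$, where $\asymp$ denotes equality up to constant factors.

**Theorem 1.** *Let $\lambda>1$ and fix $\eta>0$. Each statement below holds with probability tending to one.*

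*(i) If $(1+\eta)N_*\le N_0=O(N_*)$, no cell divides after treatment begins.*

*Suppose instead that $N_0\le(1-\eta)N_*$.*

*(ii) The tumor reaches $(1-o(1))N_*$ cells and is then compact, of size $\asymp r_*$.*

*(iii) For every fixed $\zeta$ with $2\beta/5<\zeta<\min(1,\beta)$, the radius later reaches $L^\zeta$. At that moment*

$$(\lambda N_C-n)\ln\frac LR=(1+o(1))\,\frac{2\pi(1-\rho)}{\alpha^2},\tag{4}$$

$$L^{(2\beta+\zeta)/3-o(1)}\le n\le N_C=O(N_*).\tag{5}$$

*(iv) If $\beta<1$, growth eventually stops. The final pattern has $n=L^{\beta+o(1)}$ and $R_g=n^{1-o(1)}$.*

The compact and papillary parameter sets of Ref. [2] have $\lambda=15$ and $\lambda=190$.

For $N_0=L^{\beta+o(1)}$, the boundary $N_*=N_0$ between arrest and ramification is

$$\theta^{(Q)*}_{div}=\theta_{div}\,e^{-(\tau-1)/T_\times}\left[1+(1+o(1))\frac{\alpha^2\lambda N_0}{2\pi}\ln\frac{L}{N_0^{2/5}}\right].\tag{6}$$

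This proves the exponential law of Ref. [2] in our regime and adds its prefactor and its dependence on tumor size.

Equation (5) also controls the mass–radius exponent $d=\ln n/\ln R$, which tends to 2 in the compact stage. As $L\to\infty$ and then $\zeta\uparrow\min(1,\beta)$, it gives

$$d=1\quad(\beta\le1),\qquad \frac{2\beta+1}{3}\le d\le\beta\quad(1<\beta<2).$$

The second theorem identifies the cause of the transition.

**Theorem 2.** *Let $\lambda<0$, with the same doses and any $N_0$, or let the tumor be untreated. For every fixed $\gamma\in(0,2)$, with probability tending to one, the tumor reaches $L^\gamma$ cells and is then compact.*

## III. THE DIVISION POTENTIAL

Constants $c,C>0$ may change from line to line and do not depend on $L$. The disc of radius $T$ about $x$ is $B(x,T)$, and $\kappa>0$ is a sufficiently small fixed exponent.

We work in $\mathcal D=B(0,10L^\zeta)$, with $2\beta/5<\zeta<1$. The process is followed while $R\le L^\zeta+1$ and $N_C\le L^\gamma+1$, for a fixed $\gamma<2$. In Theorem 1 we take $\gamma>\beta$, so that the second restriction is never binding, by Lemma 1(a) below.

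### A. The fields

Let $h$ solve $\nabla^2h=\alpha^2h$ with the boundary conditions of $N$, and put $h_0=h(0)$. Then $h_0\asymp1$ and $|\nabla h|\le C/L$. Let $G$ be the Green function of $-\nabla^2+\alpha^2$ that vanishes on the capillary, and put $g=2\pi G$.

Let $a$ be the potential kernel of the square lattice, normalized by $\nabla^2a=2\pi\delta_0$. It satisfies $a(v)=\ln|v|+\text{const}+O(|v|^{-2})$ [10, Sec. 4.4]. Hence, for lattice vectors with $|v|\ge2|e|$,

$$\Big|a(v+e)-a(v)-\frac{e\cdot v}{|v|^2}\Big|\le C\frac{|e|^2}{|v|^2}.\tag{7}$$

For $x,y\in\mathcal D$,

$$g(x,y)=\Lambda-a(x-y)+H(x,y),\qquad |H|\le C,\quad|\nabla_xH|\le C\Lambda/L.\tag{8}$$

Indeed, a random walk started at distance $\asymp L$ from $y$ visits $y$ on average $O(1)$ times before reaching the capillary. So $g$ and $H$ are bounded on the circle $|x|=cL$. Inside it, $\nabla_x^2H=\alpha^2g\ge0$, which gives $H\le C$. Poisson's formula then gives $H\ge-C$, and the interior gradient estimate bounds $\nabla_xH$. In particular, $g\asymp\Lambda$ on $\mathcal D$.

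By Eq. (1),

$$N=h-\alpha^2G[(\lambda_N\sigma-1)\mathbf 1_AN],\qquad u=h-\alpha^2G[\lambda_Q\sigma u].$$

Since $\alpha^2\Lambda^2N_C\to0$, both fields equal $h_0(1+o(1))$ on $\mathcal D$. The resolvent identity shows likewise that the Green functions of both operators in Eq. (1) equal $G+o(1)$ there.

Because $\rho\to1$, Eq. (2) now allows divisions under treatment only in the last step before each dose. They then require $N>\rho u$. We therefore define the *division potential*

$$s(x)=\frac{2\pi(N-\rho u)}{\alpha^2|\lambda|h_0}=E\,\frac{h(x)}{h_0}-\sum_{y\in A}g(x,y)\,q(y),\tag{9}$$

where the *charge* is

$$q=\frac{(\lambda_N\sigma-1)N-\rho\lambda_Q\sigma u}{|\lambda|h_0}=(1+o(1))\frac{\lambda\sigma-1}{|\lambda|}.\tag{10}$$

Note that $\nabla^2s=\alpha^2s+2\pi q$, with $q=0$ outside $A$. Put $S=\max_As$ and $Z=\sum_yq(y)$. An occupied site is *active* if $s>0$ there. A treated tumor is frozen exactly when $S\le0$.

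We shall twice use the following fact. If a set $P$ has one site at each sup-norm distance $1,\dots,\ell$ from some point, then for every $y$

$$\frac1\ell\sum_{z\in P}\ln(1+|z-y|)\ge\ln\ell-C.\tag{11}$$

The reason is that at most $2m+1$ sites of $P$ lie within distance $m$ of $y$.

**Lemma 1.** *Let $\lambda>1$ and $N_0=O(N_*)$. For $x,z\in\mathcal D$:*

*(a) $N_C\le CN_*$.*

*(b) Every division lowers $s(x)$ by an amount between $c\Lambda$ and $C\Lambda$.*

*(c) $s(z)-s(x)=\sum_yq(y)[a(z-y)-a(x-y)]+O(E|z-x|/L)$.*

*(d) If $R\ge2$, then $S=E-Z\ln(L/R)+O(N_*)$. Moreover, $s(x)\le S+CN_*$ for $|x|\le2R$, and $s(x)\ge S+Z\ln(|x|/R)-CN_*$ for $|x|\ge2R$.*

*Proof.* (a) Here $q\asymp\sigma$. By Eq. (9), a division under treatment requires $c\Lambda N_C<2E$.

(b) A new cell at $y$ raises the absorption coefficients in Eq. (1) by $\alpha^2\lambda'$ and $\alpha^2\lambda_Q$, where $\lambda'$ is $\lambda_N$ or $\lambda_N-1$. By the resolvent identity, $N(x)$ and $u(x)$ fall by $(1+o(1))\alpha^2h_0G(x,y)$ times $\lambda'$ and $\lambda_Q$, respectively. Finally, $\lambda'-\lambda_Q\ge\lambda-1>0$.

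(c) This follows from (a) and Eqs. (8) and (9).

(d) The same equations give

$$s(x)=E-Z\Lambda+\sum_yq(y)\ln(1+|x-y|)+O(N_*).$$

The sum is at most $Z\ln(4R)$ for $|x|\le2R$, and at least $Z\ln(|x|/2)$ for $|x|\ge2R$. Being connected, $A$ contains a set $P$ as in Eq. (11) with $\ell\asymp R$. So the sum is at least $Z\ln R-CN_*$ at some occupied site. ∎

### B. Division rates

Let $w=\max(s,0)/S$ under treatment and $w=1$ before it. Deleting the idle steps, and multiplying all rates by a common state-dependent factor, does not change the law of the sequence of configurations. By Eq. (2), we may therefore use a time $t$ in which

- an occupied site produces cells at a rate $\asymp w/\sigma$;
- a site of height 1 produces cells at rate $(1+o(1))w$.

**Lemma 2.** *Fix $K\ge1$. With probability tending to one, the following hold for all $T\in[L^\kappa,L]$, all discs and paths in $\mathcal D$, and all periods that begin at $t=0$ or at a division.*

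*(a) In a period of length $T$, a chain of invasions, each made from the site invaded in the preceding link, has at most $CT$ links.*

*(b) $\sigma(y)\le C\sqrt T$ as long as the local time $\int w(y)\,dt$, counted from the invasion of $y$, is at most $T$.*

*(c) Suppose $x$ is occupied and $B(x,T)$ holds at most $KT^{5/2}$ cells. If $w\ge1/K$ on this disc for a further time $C_KT$, then at least $T^{5/2}$ divisions occur in it.*

*(d) Let $\lambda>1$. Under treatment, suppose an active site $y$ is joined to an empty site by a path of at most $T$ steps on which $s\ge s(y)/2$. Then $\sigma(y)\le C\sqrt T$.*

*Proof.* It suffices to take $T$ integer. Each estimate below fails with probability at most $e^{-c\sqrt T}$, and there are only polynomially many sites, periods and values of $T$.

(a) A given path of $m$ steps is invaded in order within time $T$ with probability at most $(CT)^m/m!$. There are $4^m$ paths from each site. Take $m$ to be a large multiple of $T$.

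(b) Once $\sigma\ge\sqrt T$, cells are added at a rate at most $C/\sqrt T$ in local time. Their number is dominated by a Poisson variable of mean $C\sqrt T$.

(c) Every site of the disc is joined to $x$ by a path of at most $2T$ steps inside the disc. The first empty site of such a path is invaded at a rate at least $c$, so the disc fills in time $O(T)$. Until $T^{5/2}$ divisions have occurred in it, the disc holds $O(T^{5/2})$ cells. By the Cauchy–Schwarz inequality, the total rate in the filled disc is then at least $c\sum1/\sigma\ge cT^{3/2}$. A further time $O(T)$ suffices.

(d) Going back over $m$ divisions raises $s$ everywhere by between $cm\Lambda$ and $Cm\Lambda$. Hence $w\ge c\,w(y)$ held along the path at all earlier times.

Now fix any path from $y$ of at most $T$ steps. While this inequality holds, its first empty site is invaded at a rate at least $c$ in the local time of $y$. For large $C$, the probability that the inequality persists until local time $CT$ with the path still unfilled is at most $8^{-T}$. Summing over paths shows that the local time of $y$ is at most $CT$, and (b) applies. ∎

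From now on we work on the event of Lemma 2.

## IV. COMPACT GROWTH

### A. The limit shape

If every border site divides at rate 1, then $A$ is an Eden cluster of type C [11]. The next lemma uses the classical subadditivity method [12,13], and we include the argument for completeness.

**Lemma 3.** *There is a convex body $\mathcal B$, with the origin in its interior, having the following property. Let $r\ge L^{2\kappa}$. With probability tending to one, the tumor is compact of size $t$ at every time $t\in[cr,Cr]$ up to which $w=1-o(1)$ has held uniformly on $A$.*

*Proof.* In the Eden process, an empty site is invaded at rate $\sum_x1/e(x)$. The sum runs over its occupied neighbors, and $e(x)$ counts the empty neighbors of $x$. This rate increases with the cluster, so the process is monotone. We can therefore couple $A$ between two Eden clusters run at speeds $1\pm o(1)$, and it suffices to treat those.

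Let $t(z)$ be the invasion time of $z$. Restarting from the single site $z$ shows that $t(z+z')$ is stochastically dominated by $t(z)$ plus an independent copy of $t(z')$. Hence

$$\phi(z)=\lim_m\frac{\langle t(mz)\rangle}{m}=\inf_m\frac{\langle t(mz)\rangle}{m}$$

exists and is subadditive, homogeneous and even. The path estimates in Lemma 2(a,c) give $\phi(z)\asymp|z|$, so $\phi$ extends to a norm.

By the domination and the law of large numbers, the positive part of $t(mz)/m-\phi(z)$ has vanishing mean. Since $\langle t(mz)\rangle/m\ge\phi(z)$, it follows that $t(mz)/m\to\phi(z)$ in probability.

The filling estimate in Lemma 2(c) also gives $|t(z)-t(z')|\le C\max(|z-z'|,L^\kappa)$ for all $z,z'$ within $Cr$ of the origin. A finite net therefore makes the convergence uniform. Take $\mathcal B=\{\phi\le1\}$. ∎

### B. The critical mass

*Proof of Theorem 1(i) and (ii).* Fix a large constant $K_0$. By Lemma 2(a,b), up to time $K_0r_*$,

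$$R\le Cr_*,\qquad\sigma\le C\sqrt{r_*}.\tag{12}$$

For $|x|\le Cr_*$ this implies

$$\sum_y\sigma(y)\Big|\ln\frac{r_*}{1+|x-y|}\Big|\le Cr_*^{5/2}=CN_*.$$

It also gives $n=o(N_*)$, so $Z=N_C+o(N_*)$. Since $N_*\ln(L/r_*)=(1+o(1))E$, Eqs. (8) and (9) yield

$$s(x)=E\,[1-N_C/N_*+o(1)]\qquad(|x|\le Cr_*).\tag{13}$$

In case (i), Lemma 2(c) shows that the untreated tumor reaches $N_0$ cells before time $K_0r_*$. Then $S<0$ when treatment begins.

In case (ii), let $\eta_L\to0$ more slowly than both $1/\Lambda$ and the error in Eq. (13). While $N_C\le(1-\eta_L)N_*$, we have $w=1+o(1)$ on $B(0,Cr_*)$. By Lemma 2(a–c), this mass is reached at a time $t_1$ with $cr_*\le t_1\le K_0r_*/2$. Lemma 3 completes the proof. ∎

*Proof of Theorem 2.* Take $\zeta=9/10$ and consider times $t=O(L^{2\gamma/5})$. Without treatment, $w=1$. Under treatment with $\lambda<0$, the charges are negative, so $s\asymp E+\Lambda N_C$ on $\mathcal D$ and $w\ge c$. In both cases Lemma 2 gives, for $t\ge CL^\kappa$,

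$$R\le Ct,\qquad\sigma\le C\sqrt t,\qquad N_C\asymp t^{5/2}.$$

The logarithmic sum above, with $t$ in place of $r_*$, shows that $s$ varies over $A$ by $O(N_C)+o(E)=o(S)$. For $t\le CL^\kappa$ the variation is $o(E)$, because $\kappa$ is small. Thus $w=1-o(1)$ on $A$ throughout, and Lemma 3 applies. ∎

### C. The end of the compact stage

From here on, $\lambda>1$ and $N_0\le(1-\eta)N_*$. We first show that a large value of $S$ is quickly used up.

**Lemma 4.** *Let $F\ge L^{2\kappa}$ and $S_F=F^{5/3}\Lambda^{-1/2}$. Consider a stretch of the treated process that starts at a division with $S=S'$. Suppose that throughout the stretch $S>S_F$ and*

$$|s(z)-s(x)|\le CF|z-x|\quad\text{for active }x\text{ and }|z-x|\le(S/\Lambda)^{2/5}.\tag{14}$$

*Then the stretch lasts a time $O((S'/\Lambda)^{2/5})$, contains $O(S'/\Lambda)$ divisions, and has $S\le2S'$ throughout.*

*Proof.* Put $T=(S'/\Lambda)^{2/5}$. Then $T\ge L^\kappa$ and $FT\le S'\Lambda^{-1/10}$.

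Let $x$ be an occupied site with $s(x)=S'$. Since $\nabla^2s(x)>0$, it has a neighbor with larger $s$, which must be empty. By Eq. (14), $s\ge3S'/4$ on $B(x,T)$. Applying Lemma 2(d) to paths through $x$ gives $\sigma\le C\sqrt T$ on this disc.

Choose $c_1\le1$ so small that $c_1T^{5/2}$ divisions lower $s$ by at most $S'/4$. Let $C_1T$ be the time in Lemma 2(c) for this disc and $w\ge1/4$.

Any site occupied within time $C_1T$ descends from an initially occupied site through $O(T)$ invasions. Each link gains at most $CF$ in potential, while every division in the tumor costs at least $c\Lambda$. So, after $m$ divisions in this period,

$$S\le S'+CFT-c\Lambda m.\tag{15}$$

In particular $S\le2S'$, and $w\ge1/4$ on the disc until $c_1T^{5/2}$ divisions have occurred. By Lemma 2(c), they occur within time $C_1T$, unless the stretch ends first. Equation (15) then gives $S\le(1-c)S'$. Repeat the argument and sum the geometric series. ∎

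Give each cell at $y$ the charge $\hat q=q(y)/\sigma(y)\asymp1$. For a set $X$ of cells, with positions $y$, define

$$U_X(x)=\sum_X\hat q\,a(x-y),\qquad f_X(x)=\sum_{X,\;y\ne x}\hat q\,\frac{x-y}{|x-y|^2}.$$

Let $F_*=N_*/r_*=r_*^{3/2}$. If $X$ obeys Eq. (12), then $|f_X|\le CF_*$, and for $|x|\le Cr_*$ and $|e|\le r_*$,

$$U_X(x+e)-U_X(x)=f_X(x)\cdot e+O\big(F_*|e|^{3/2}r_*^{-1/2}\big).\tag{16}$$

Indeed, the sites within $2|e|$ of $x$ contribute $O(\sqrt{r_*}\,|e|^2)$ to the error. By Eq. (7), the others contribute $O(\sqrt{r_*}\,|e|^2\ln(Cr_*/|e|))$.

By Lemma 1(c), Eq. (14) therefore holds with $F=F_*$ from $t_1$ to $K_0r_*$. Let $t_2$ be the first time after $t_1$ at which $S\le S_{F_*}=N_*\Lambda^{-1/2}$. Since $S(t_1)=(1+o(1))\eta_LE$, Lemma 4 gives $t_2-t_1=o(r_*)$. At $t_2$, Eq. (12) still holds, and by Lemma 2(a) the tumor is still compact of size $t_1$. Lemma 1(b) gives $S(t_2)\ge S_{F_*}-C\Lambda$.

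Moreover, **from $t_2$ on, active sites lie outside $t_1\mathcal B$ or within $o(r_*)$ of its boundary.** To prove this, fix $\epsilon>0$ and let $x$ lie at depth at least $\epsilon r_*$. By Lemma 3, $x$ was occupied before time $t_1-c\epsilon r_*$. Take $T=c'\epsilon r_*$ with $c'$ small. At $t_2$ the disc $B(x,4T)$ is full, and by Lemma 2(c) the disc $B(x,T+1)$ holds at least $T^{5/2}$ cells. Green's formula on $B(x,3T)$ gives

$$s(x)\le S-cT^{5/2}+O(\alpha^2T^2E)<0,$$

because $T^{5/2}\asymp N_*$ and the other terms are $o(N_*)$. By Lemma 1(b), $s(x)$ stays negative.

## V. RAMIFIED GROWTH

### A. Epochs

Fix $\zeta$ as in Theorem 1(iii) and follow the process until $R\ge L^\zeta$. Divide the history after $t_2$ into *epochs* $j=0,1,\dots$ of $k=\lceil K_1N_*/\Lambda\rceil$ divisions each, where $K_1$ is a large constant. Let $R_j$ be the radius at the start of epoch $j$, and put

$$F_j=N_*/R_j,\qquad D_j=F_j^{2/3}\Lambda^{-2/5}.$$

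Since $cr_*\le R_j\le L^\zeta$ and $\zeta<\beta$,

$$F_j\ge L^{2\kappa},\qquad D_j=o(R_j),\qquad F_jD_j=o(N_*).$$

Call the history *regular* up to a given state if, in every epoch $i$ so far,

- **(R1)** $1\le S\le F_iD_i$ in every state;
- **(R2)** no site has received more than $\sqrt{D_i}$ cells during that epoch.

The history is regular at $t_2$. We derive two consequences of regularity and then show that it persists.

**Lemma 5.** *Along a regular history, $R\le CR_j$ in epoch $j$. If $j\ge1$, every active site has $|x|>2R_{j-1}$.*

*Proof.* A site $x$ occupied in epoch $j$ has $s(x)\le S=o(N_*)$. At the start of the epoch it therefore had $s(x)\le o(N_*)+C\Lambda k=O(N_*)$. Since $Z\ge cN_*$, Lemma 1(d) gives $|x|\le CR_j$.

At the start of epoch $j-1$, Lemma 1(d) gives $s\le CN_*$ on $B(0,2R_{j-1})$, with $C$ independent of $K_1$. That epoch lowers $s$ by at least $cK_1N_*$, which makes it negative there for large $K_1$. ∎

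### B. The gradient at active sites

The next lemma is the central step. It shows that the new branches cannot cancel the field that drives them outward. Its proof is an iteration over scales, in the manner of Campanato's gradient estimates for elliptic equations.

**Lemma 6.** *Along a regular history, let $x$ be active in epoch $j$. There is a vector $f$ with $|f|\asymp F_j$ such that, uniformly for $|z-x|\le D_j/2$,*

$$s(z)-s(x)=f\cdot(z-x)+o(F_j)\,|z-x|.$$

*Proof.* Write $F=F_j$ and $D=D_j$. Call a cell *young* if it was born in epoch $j$ or, when $j\ge1$, in epoch $j-1$. All other cells are *old*. By Lemma 5, consecutive epochs have comparable values of $R_j$, $F_j$ and $D_j$.

*Step 1: the old cells.* We claim that $|f_{old}(x)|\asymp F$ and that, for $|e|\le cR_j$,

$$U_{old}(x+e)-U_{old}(x)=f_{old}(x)\cdot e+O\big(F|e|^{3/2}R_j^{-1/2}\big).\tag{17}$$

For $j\ge1$, Lemma 5 gives $|x|\asymp R_j$ and places the $\asymp N_*$ old cells in $B(0,|x|/2)$. Each contributes $\asymp1/R_j$ to the radial component of $f_{old}$, and Eq. (7) gives Eq. (17).

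For $j=0$, Eq. (17) is Eq. (16), and only the lower bound on $|f_{old}|$ is needed. By Section IV C and the convexity of $\mathcal B$, there is a unit vector $\omega$ with $\omega\cdot(x-y)\ge-o(r_*)$ for all old cells. By Eq. (12), at least half of them have $\omega\cdot(x-y)\ge cr_*$. These contribute at least $cF$ to $\omega\cdot f_{old}$.

The cells with $\omega\cdot(x-y)<0$ occupy $o(r_*^2)$ sites. Since $\sum_y1/|x-y|\le C\sqrt m$ over any $m$ sites other than $x$, their contribution is $o(F)$. This proves the claim.

*Step 2: young cells at one scale.* For integers $i$, put $\ell_i=2^{-i}R_j$, and let $\ell_i\mu_i$ be the number of young cells in $B(x,\ell_i)$. Let $f_i$ be the field at $x$ of the old cells together with the young cells outside this disc. Then

$$|f_{i+1}-f_i|\le C\mu_i,\qquad\mu_i\le 2k/\ell_i\le C2^iF/\Lambda.\tag{18}$$

Define $I$ by $D\le\ell_I<2D$, so that $I\le C\Lambda$. Fix a large constant $i_0$. We show that for $i_0\le i\le I$,

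$$\Lambda\mu_i\le C\Big(|f_i|+\sum_{i'<i}2^{i'-i}\mu_{i'}+\epsilon_iF\Big),\qquad\epsilon_i=2^{-i/2}+2^{i-I}+\frac1\Lambda.\tag{19}$$

Assume $\mu_i>0$, and consider the state just before the first young cell in $B(x,\ell_i)$ was born. Its parent was within $\ell_i+1$ of $x$, and the tumor was connected, with radius at least $cR_j$. So the tumor contained a set $P\subset B(x,3\ell_i)$ as in Eq. (11), with $\ell=\lfloor\ell_i\rfloor$.

By (R1), $s\le CFD$ on $P$ at that time. At least $\ell_i\mu_i$ divisions have occurred since then, and now $s(x)>0$. Lemma 1(b) therefore gives, in the present state,

$$c\Lambda\ell_i\mu_i\le CFD+s(x)-s(z)\qquad(z\in P).$$

Average this over $P$ and apply Lemma 1(c). There are four contributions to the average of $s(x)-s(z)$.

1. The young cells within $8\ell_i$ of $x$ give at most $C\ell_i\mu_{i-3}$, by Eq. (11).
2. The linear term of all other cells is at most $3\ell_i|f_{i-3}|$.
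3. Their remainders total at most $C\ell_i\big(\sum_{i'<i}2^{i'-i}\mu_{i'}+2^{-i/2}F\big)$, by Eqs. (7) and (17).
4. The error in Lemma 1(c) is $O(\ell_iE/L)\le\ell_iF/\Lambda$.

Divide by $\ell_i$, and use Eq. (18) to replace $f_{i-3}$ by $f_i$. This proves Eq. (19).

*Step 3: iteration.* Let $Y_i=F+\sum_{i'<i}\mu_{i'}$. By Eq. (18),

$$Y_{i_0}\le2F,\qquad|f_i|\le CY_i,\qquad f_{i_0}=f_{old}+O(F/\Lambda).$$

Equation (19) gives $\mu_i\le CY_i/\Lambda$, so $Y_{i+1}\le(1+C/\Lambda)Y_i$. There are only $O(\Lambda)$ scales. Hence $|f_i|\le CF$ and $\mu_i\le CF/\Lambda$ for all $i\le I$.

Inserting the last bound into the sum in Eq. (19) gives

$$|f_{i+1}|\ge\Big(1-\frac C\Lambda\Big)|f_i|-\frac{C\epsilon_iF}{\Lambda}.$$

Since $\sum_{i=i_0}^I\epsilon_i=O(1)$, we get $|f_I|\ge c|f_{i_0}|-CF/\Lambda\ge cF$.

*Step 4: the smallest scales.* Take $f=f_I$ and $|z-x|\le D/2$. By (R2), each site holds at most $C\sqrt D$ young cells. Those in $B(x,\ell_I)$ thus contribute at most

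$$CD^{3/2}|z-x|=CF\Lambda^{-3/5}|z-x|$$

to $|s(z)-s(x)|$. By Eq. (7), the other young cells deviate from their linear term by at most

$$C|z-x|^2\sum_{i\le I}\mu_i/\ell_i\le CF|z-x|/\Lambda.$$

The errors in Eq. (17) and Lemma 1(c) are also $o(F)|z-x|$. ∎

### C. The tumor does not freeze

**Lemma 7.** *With probability tending to one, the history stays regular until $R\ge L^\zeta$.*

*Proof.* Suppose the history is regular up to the present state, in epoch $j$. We check the next state.

By Lemma 6, in each epoch $i$ so far, every active site has had an *uphill neighbor*, where $s$ is larger by at least $cF_i$. Equation (14) has also held with $F=F_i$, because

$$(S/\Lambda)^{2/5}\le F_i^{2/3}\Lambda^{-14/25}\le D_i/2.$$

*Upper bound on $S$.* Write $S_i=S_{F_i}=F_iD_i\Lambda^{-1/10}$. By Lemma 4, a stretch of epoch $i$ with $S>S_i$ contains $O(F_iD_i/\Lambda)=o(k)$ divisions. So $S$ falls to $S_i$ or below in every completed epoch.

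One division raises $S$ by at most $CF_i=o(S_i)$. Lemma 4, applied to the later stretches, then shows that the epoch ends with $S\le3S_i\le CS_{i+1}$. Epoch 0 likewise starts with $S\le CS_0$. One more application of Lemma 4 gives, in the present state,

$$S\le CS_j=CF_jD_j\Lambda^{-1/10}.\tag{20}$$

The upper bound in (R1) therefore holds after the next division, even if that division opens a new epoch.

*Heights.* From an active site $y$, follow uphill neighbors. By Eq. (20), the path reaches an empty site within $CD_j\Lambda^{-1/10}$ steps. Lemma 2(d) gives $\sigma(y)=o(\sqrt{D_j})$. The next cell is placed on an empty site or on an active one, so (R2) is preserved.

*Lower bound on $S$.* Let $m=\lceil L^\kappa\rceil$. If the next state had $S<1$, then by Lemma 1(b) each of the preceding $m$ states would have $S\le Cm\Lambda$. All these states come after $t_2$, since $S(t_2)\gg m\Lambda$.

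In such a state $S\ll L^{2\kappa}\le F_j$, so the uphill neighbor of *every* active site is empty. Whichever cell divides, its daughter lands on that neighbor with probability at least $1/4$. This lifts $S$ to at least $cF_j-C\Lambda\gg m\Lambda$.

Thus $S<1$ requires $m$ consecutive failures. The probability that this happens anywhere among the $O(N_*)$ divisions is at most $CN_*(3/4)^m\to0$. ∎

### D. Results

*Proof of Theorem 1(iii).* By Lemma 7, $S\ge1$ as long as $R<L^\zeta$, so divisions continue. By Lemma 1(a), there can be only $O(N_*)$ of them. Hence the radius reaches $L^\zeta$.

At that moment $0<S=o(N_*)$, and Lemma 1(d) gives $Z\ln(L/R)=E(1+O(1/\Lambda))$. Together with Eq. (10), this is Eq. (4).

By Lemma 5, the last completed epoch has $R_j\asymp L^\zeta$. By (R2), its cells occupy at least

$$k/\sqrt{D_j}=L^{\beta-(\beta-\zeta)/3+o(1)}$$

sites. This proves Eq. (5). ∎

*Proof of Theorem 1(iv).* Apply Lemma 1(a) with $\beta<\zeta<1$. Since $R\le n\le N_C\le CN_*\ll L^\zeta$, the tumor never leaves the region where that lemma holds. So growth stops.

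Part (iii) holds with $\zeta$ arbitrarily close to $\beta$, so the final pattern has $R=L^{\beta+o(1)}$ and $n=L^{\beta+o(1)}$. A connected set containing the origin has at least $cR$ sites at distance $cR$ or more from its center of mass. Thus $cR^3/n\le R_g^2\le R^2$, which gives $R_g=n^{1-o(1)}$. ∎

Parts (ii) and (iii) remain true under the death rule of Ref. [2], $P_{del}=\exp[-(M/\sigma\theta_{del})^2]$, provided $\theta_{del}\le L^{-1/2}$. The second nutrient $M$ obeys an equation of the same form as $N$, so $M\ge c$. All heights above are at most $L^{2/5}$, so $P_{del}\le\exp(-cL^{1/5})$. Since $S\ge1$, each division has a mean waiting time polynomial in $L$ in the original time units. With probability tending to one, therefore, no cell dies before the radius reaches $L^\zeta$.

## VI. CONCLUSIONS

We have proved that a near-critical antimitotic treatment turns a convex tumor into a ramified one. If cells remove more nutrient than drug, each new cell inhibits division throughout the tumor. Beyond the mass $N_*$, the tumor can grow only by spreading out. By Eq. (4), a relative gain in mass of order $1/\ln L$ accompanies a doubling of the radius. A treatment that appears to hold the cell number nearly constant can therefore coexist with extensive invasion.

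The effect depends on the sign of $\lambda_N-\lambda_Q$. By Theorem 2, a drug that is absorbed faster than the nutrient leaves the tumor convex at the same doses, although it then fails to cap the mass at $N_*$. This contrast could be tested in simulations or in culture.

The theorems are asymptotic, with slowly vanishing corrections, so they are not quantitative predictions for the lattices of side 500 used in Ref. [2]. They do not cover cytotoxic drugs, a fixed death parameter, or doses with $1-\rho$ of order one. The exponent $d$ relates the number of occupied sites to the radius, and we do not claim that the patterns are self-similar. Its exact value for $1<\beta<2$ remains open.
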